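\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{MT}{Main Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\As}{\mathbb{A}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wh}{\widehat{\mathcal{W}}}
\newcommand{\WF}{\mathcal{W}_{\mathrm{F},k}}
\newcommand{\base}{\mathrm{B}_{\bullet\to\mathrm{F}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{^{\top}}
\newcommand{\half}{\tfrac12}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rdet}{{\det}^{1/2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Duf}{Duf}

\begin{document}
\title{Weighted averaging maps and coloured wheels}
\author{Claude}
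\date{Autonomous unpublished manuscript}

\begin{abstract}
Kricker showed that the Wheeling operation on Jacobi diagrams factors through
the uniform graded average of the legs of a Weil diagram. We colour the legs,
give their orderings arbitrary weights depending on the colours, and compute the
resulting map on all Weil diagrams. For group-like weights the answer is a closed
formula, in which the wheels power series becomes the square root of a
non-commutative determinant. All other weights follow by linearity. We determine
exactly which weights take Jacobi diagrams to Jacobi diagrams, and prove that
every average with this property is the Wheeling operation on invariant diagrams.
The same determinant gives a Duflo theorem for every group-like average and every
finite-dimensional Lie algebra in characteristic zero, with no invariant metric.
\end{abstract}
\maketitle

The main theorem of Kricker's paper \cite{K2} is the identity
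\begin{equation}\label{kricker}
\lambda\circ\base\circ\pi\circ\chi_\W\circ\Upsilon
=\phi_\A\circ\chi_\B\circ\partial_\Omega .
\end{equation}
Its left-hand side gives all orderings of the legs the same weight, and it is
evaluated only on Jacobi diagrams. In this paper both restrictions are removed.
With general weights the composition need not land in $\A$. We find all the
weights for which it does, and show that each such average leads back to Wheeling.

\section{The identity, and the spaces, maps and series in it}

The statement comes first; the diagrams and their notation are explained in
Sections \ref{spaces}--\ref{labels}.

Fix $k\geq1$ and put $\As=\Q\langle\langle x_1,\dots,x_k\rangle\rangle$. Legs will
be coloured by $1,\dots,k$. A {\bf rule} is any series $f\in\As$. It gives an
ordering of legs with colours $i_1,\dots,i_n$ a {\bf weight}, the coefficient of
$x_{i_1}\cdots x_{i_n}$ in $f$. Let $\chi_f$ be the signed sum over all orderings
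with these weights, and let $T_f$ be the composition
\[
\WF\xrightarrow{\ \Upsilon\ }\W_k\xrightarrow{\ \chi_f\ }\widetilde{\W}
\xrightarrow{\ \pi\ }\Wh\xrightarrow{\ \base\ }\Wh_{\mathrm F}
\xrightarrow{\ \lambda\ }\Wh_\wedge .
\]
Each value of $T_f$ depends linearly on finitely many coefficients of $f$. By the
Poincar\'e--Birkhoff--Witt theorem the {\bf group-like} series, that is, the
exponentials of Lie series, span $\As$ up to any given degree. So it is enough to
compute $T_f$ for these. A group-like $f$ has a unique expansion
\[
f=1+\sum_i p_ix_i+\sum_{i,j}x_iM_{ij}x_j,\qquad p_i\in\Q,\quad M_{ij}\in\As .
\]
Let $X=\diag(x_1,\dots,x_k)$, let $p$ be the column of the $p_i$, let $\one$ be the
column of ones, and set $q=p-\one$. Define
\begin{gather*}
K=I+MX,\qquad C=p+MX\one,\qquad L=K-\half Cq\tp X,\\
R=L^{-1}(M-\half Cp\tp),\qquad U=L^{-1}C,\qquad V=-q\tp XU,\\
\Omega_f=\exp_\sqcup\left(\half\Tr\log L\right).
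\end{gather*}

\begin{MT}
Let $f$ be group-like. Then $R\tp=-R$ and $V\tp=-V$, and for every diagram $w$ in
$\WF$ the element $T_f(w)$ is obtained from $w$ by the following steps.
\begin{enumerate}
\item Sum over the pairings of the thin legs. Bring the legs of each pair
together, with the usual sign, and replace $\theta_i(y)\theta_j(z)$ by
$\langle y,R_{ij}z\rangle$. Replace each unpaired leg $\theta_i(y)$ by
$\langle y,U_i\theta\rangle$.
\item Take the disjoint union with
$\Omega_f\sqcup\exp_\sqcup(\half\langle\theta,V\theta\rangle)$.
\item Glue all the parameter legs, in all possible ways, to distinct curvature
legs of matching colours.
\item Sum over the orderings of the remaining curvature legs with the weights
given by $f$, and forget the colours.
\end{enumerate}
In particular, if $p=\one$ then $U=\one$, $V=0$, $R=K^{-1}M-\half\one\one\tp$, and
on coloured Jacobi diagrams
\begin{equation}\label{avg}
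T_f=\phi_\A\circ\chi_f\circ\partial_{\Omega_f},\qquad
\Omega_f=\exp_\sqcup\left(\half\Tr\log(I+MX)\right).
\end{equation}
\end{MT}

The theorem and its proof remain valid over any commutative $\Q$-algebra.

\subsection{The spaces.}\label{spaces}
A diagram is a graph with univalent vertices and oriented trivalent vertices,
taken modulo the AS and IHX relations. Circles without vertices are allowed.
Besides its legs, a diagram may have {\bf free ends}. These are individually
labelled univalent vertices which none of our maps touches. The spaces of
\cite{K1,K2} are the parts with no free ends.

We write diagrams in Lie notation. If $y$ and $z$ are loose edges then
$\langle y,z\rangle$ joins them, and $[y,z]$ is the third edge at a new trivalent
vertex. An edge $y$ may end in a {\bf thin} leg $\theta(y)$ of grade $1$, a
{\bf fat} leg $\bullet(y)$ of grade $2$, or a {\bf curvature} leg $F(y)$ of grade
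$2$. The legs are ordered as they are written, and a subscript records a colour.

The space $\widetilde\W$ has uncoloured thin and fat legs and no further
relations. Its quotient $\Wh$ has the relations
\[
[\bullet(y),\bullet(z)]=\bullet([y,z]),\quad
[\bullet(y),\theta(z)]=\theta([y,z]),\quad
\theta(y)\theta(z)+\theta(z)\theta(y)=\langle y,z\rangle .
\]
The space $\Wh_{\mathrm F}$ has thin and curvature legs, with the relations
\[
[F(y),F(z)]=F([y,z]),\quad [F(y),\theta(z)]=0,\quad
\theta(y)\theta(z)+\theta(z)\theta(y)=\langle y,z\rangle .
\]
The first of these is STU. Replacing the last right-hand side by zero defines
$\Wh_\wedge$. The diagrams without thin legs span a copy of the space $\A$ of
ordered Jacobi diagrams, and $\phi_\A:\A\to\Wh_\wedge$ is its inclusion.

In $\W_k$ the legs are coloured, thin or fat, and commute in the graded sense.
The space $\WF$ is the same, with curvature legs in place of fat ones. Its
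diagrams without thin legs span $\B_k$, the space of {\bf coloured Jacobi
diagrams}. We put $\B=\B_1$.

\subsection{The maps.}
Write $\gamma(y)=\half\theta([y,e])\theta(e)$ for half of the fork attached to
$y$; the repeated letter $e$ stands for one edge. The map $\Upsilon$ replaces
every $F(y)$ by $\bullet(y)-\gamma(y)$, the new legs keeping the colour of the old
one. The map $\chi_f$ forgets the colours after ordering the legs; we use the same
symbol for the analogous map $\B_k\to\A$. For $k=1$ and $f=e^x$ these are the
averaging maps $\chi_\W$ and $\chi_\B$. The map $\pi$ is the quotient map, and
$\base$ replaces every $\bullet(y)$ by $F(y)+\gamma(y)$.

A {\bf pairing} is a possibly empty set of disjoint pairs of thin legs. The map
$\lambda$ sums over pairings, brings the two legs of each pair together in their
original order, with the sign of the permutation, and replaces
$\theta(y)\theta(z)$ by $\half\langle y,z\rangle$.

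\subsection{Labels and wheels.}\label{labels}
A word $m=x_{i_1}\cdots x_{i_n}$ acts on an edge by
\[
mz=[a_{i_1},[\dots,[a_{i_n},z]\dots]],
\]
where each $a_i$ is a new unordered {\bf parameter leg} of colour $i$. In
$\langle y,m\theta\rangle$ and $\langle\theta,m\theta\rangle$ the letter $\theta$
means that this end of the line is a thin leg. Closing the line up gives the
{\bf wheel} $\tr m$. For a series $\Gamma$ of diagrams with parameter legs,
$\partial_\Gamma$ is disjoint union with $\Gamma$ followed by step (3).

Let $m\mapsto m\tp$ be the anti-automorphism of $\As$ with $x_i\tp=-x_i$. For a
matrix it also exchanges rows and columns. It sends Lie series to their negatives
and group-like series to their inverses. By AS, the wheels $\tr m$ and $\tr m\tp$
are equal.

We also write $\tr m$ for the {\bf cyclic word} of $m$, its class modulo
commutators. Cyclic words are {\it not} identified with their transposes. For a
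square matrix, $\Tr$ is $\tr$ of the sum of the diagonal entries. On matrices $P$
with constant term $I$, the function $\Tr\log$ takes products to sums, and
$d\Tr\log P=\Tr(P^{-1}dP)$ for a derivation $d$.

\subsection{Special cases and earlier work.}
Take $k=1$ and $f=e^x$. Then $K=(e^x-1)/x$, and since the wheel $\tr x$ is zero,
\[
\Omega_f=\Omega=\exp_\sqcup\Big(\half\tr\log\frac{\sinh(x/2)}{x/2}\Big),
\qquad R=\frac1x-\frac12\coth\frac x2 .
\]
On diagrams without thin legs this is Kricker's identity \eqref{kricker}. With
thin legs it is the diagrammatic form of Alekseev and Meinrenken's formula for
their quantization map, in which $R$ is, up to sign, a dynamical $r$-matrix; see
\cite{AM1}, \cite[Theorem 2.1]{AM2} and \cite{AM3}. Yu \cite{Y} also discusses
that map in terms of diagrams. These formulas all concern the uniform rule.

In general the wheels depend on the rule. If $k=2$ and $p=\one$, the coefficient
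of $\tr x_1x_2$ in $\log\Omega_f$ is $\half(f_{121}+f_{212}-f_{12}f_{21})$, where
subscripts denote coefficients of words. For $f=(e^{x_1/n}e^{x_2/n})^n$ this is
$(1-n^{-2})/24$. Related matrices of two-sided Fox derivatives occur in the theory
of Fox pairings \cite{MT}.

\subsection{The rules which give Wheeling.}
Call a rule an {\bf average} if the weights of the orderings of any set of legs
add up to $1$. A group-like rule is an average exactly when $p=\one$. Call a rule
{\bf consistent} if the weight of each ordering equals the total weight of the
ways of inserting one new leg of any given colour. Call it {\bf special} if
\[
f=\exp\Big(\sum_{i\in S}g_ix_ig_i^{-1}\Big)
\]
for a subset $S\subset\{1,\dots,k\}$ and group-like series $g_i$.

An element $v\in\B_k$ is {\bf invariant} if, for each $i$, the sum of the ways of
replacing one leg $F_i(y)$ by $F_i([z,y])$ is zero, where $z$ is a new free end.
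The standard example is $v_1\sqcup\dots\sqcup v_k$, where $v_i$ has no free ends
and all its legs have colour $i$. Write $\bar v\in\B$ for $v$ with its colours
forgotten.

\begin{thm}\label{classify}
For an arbitrary rule $f$ the following are equivalent.
\begin{enumerate}
\item[(a)] $T_f$ maps $\B_k$, free ends allowed, into $\phi_\A(\A)$.
\item[(b)] Up to any given degree, $f$ is a linear combination of special rules.
\end{enumerate}
Every consistent rule has these properties, and every group-like average is
special.
\end{thm}

\begin{thm}\label{wheeling}
Let $f$ be an average satisfying {\rm(a)}. For every invariant $v\in\B_k$,
\[
T_f(v)=(\phi_\A\circ\chi_\B\circ\partial_\Omega)(\bar v).
\]
In particular $\chi_f\partial_{\Omega_f}(v)=\chi_\B\partial_\Omega(\bar v)$ for
every group-like average $f$.
\end{thm}

For $f=e^{x_1}e^{x_2}$ the matrix $K$ is triangular, so $\Omega_f$ is the union of
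one copy of $\Omega$ in each colour. The last formula then says that
$\chi_\B\partial_\Omega$ is multiplicative. This is the Wheeling theorem,
conjectured in \cite{BGRT}, proved in \cite{BLT}, and reproved in \cite{K1,K2}. We
do not use it. Theorem \ref{wheeling} fails if the weights may also depend on the
grades of the legs; see Proposition \ref{sharp}.

\subsection{Lie algebras without a metric.}
Identities between Jacobi diagrams apply directly to Lie algebras with an
invariant metric. The next result needs no metric. For a finite-dimensional Lie
algebra $\g$, regard $P\in\mathrm S\g$ as a differential operator $P(\partial_a)$
on $\g$. The Duflo map is
\[
\Duf(P)=P(\partial_a)\Big(\rdet\Big(\frac{\sinh(\ad a/2)}{\ad a/2}\Big)\,
e^a\Big)\Big|_{a=0}\ \in\mathrm U\g .
\]

\begin{thm}\label{lie}
Let $\g$ be any finite-dimensional Lie algebra over a field of characteristic
zero, and let $f$ be a group-like average. Put
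$J_f=\rdet K(\ad a_1,\dots,\ad a_k)$, the determinant being taken on $\g^k$. For
all $P_1,\dots,P_k\in(\mathrm S\g)^\g$,
\[
P_1(\partial_{a_1})\cdots P_k(\partial_{a_k})
\big(J_f\,f(a_1,\dots,a_k)\big)\big|_{a=0}=\Duf(P_1\cdots P_k).
\]
\end{thm}

The cases $f=e^x$ and $f=e^{x_1}e^{x_2}$ together give Duflo's theorem \cite{D}
that $\Duf$ is multiplicative on invariants.

\section{Outline of the argument}

The proofs are arranged as follows.
\begin{itemize}
\item Section \ref{express} reduces the Main Theorem to an identity in a Clifford
algebra. As in \cite{K2}, hair-splitting is written as a differential operator
acting on a generating function.
\item Section \ref{compute} proves that identity. The expression satisfies
first-order differential equations which force it to be a Gaussian, so no
enumeration of connected diagrams is needed.
\item Sections \ref{cancel} and \ref{recover} prove Theorems \ref{classify} and
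\ref{wheeling} by moving $f$ along tangential derivations. This method is due to
Kashiwara and Vergne \cite{KV}. Alekseev and Torossian \cite{AT} showed that, in
the presence of a metric, the divergence of such a derivation depends only on its
value on $x_1+\dots+x_k$. Lemma \ref{vary} integrates this divergence in closed
form.
\item Section \ref{nometric} proves Theorem \ref{lie}. Without a metric the
preceding argument leaves an error made of antisymmetric cyclic words. We show
that the error acts trivially, by an induction of the kind used in the orbit
method and in \cite{D}.
\end{itemize}

\section{Expressing the composition in a Clifford algebra}\label{express}

Let $A_1,\dots,A_k$ be skew-symmetric $N\times N$ matrices with nilpotent entries
in a commutative $\Q$-algebra. In this section and the next, series in the $x_i$
are evaluated at $x_i=A_i$. Thus $X$ and $M$ become $kN\times kN$ matrices, and
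$\top$ becomes the ordinary transpose.

Let $\theta$ be the column of generators of the Clifford algebra with relations
$\theta^r\theta^s+\theta^s\theta^r=\delta_{rs}$. The sum over pairings $\lambda$
is now the usual symbol map onto the exterior algebra on the $\theta^r$. Let
$b_1,\dots,b_k$ be columns of $N$ Grassmann variables, anticommuting with
$\theta$, and stack them in one column $b$. All odd derivatives act from the left.
Put
\[
\gamma_A=\half\theta\tp A\theta,\qquad Y_i=\gamma_{A_i}+b_i\tp\theta,\qquad
\Delta=\half\partial_b\tp X\partial_b .
\]
The aim of this section is to deduce the Main Theorem from the following
statement.

\begin{thm}\label{clifford}
For group-like $f$ the matrices $R$ and $V$ are skew, and
\[
\lambda\big(e^{-\Delta}f(Y_1,\dots,Y_k)\big)=\rdet(L)\,
\exp\big(-\half b\tp Rb+b\tp U\theta+\half\theta\tp V\theta\big).
\]
\end{thm}

Skewness for all such $A_i$ implies $R\tp=-R$ and $V\tp=-V$ as series. Indeed, to
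detect the coefficient of $x_{i_1}\cdots x_{i_n}$ in a series, take
$A_i=t\sum_{r:i_r=i}(E_{r,r+1}-E_{r+1,r})$ with $t^{n+1}=0$, where the $E_{rs}$
are matrix units, and look at the entry $(1,n+1)$.

\subsection{Evaluating diagrams on matrices.}
A {\bf strut diagram} is a union of edges, each joining a leg to a free end. Any
diagram is obtained by attaching a graph to the free ends of a strut diagram, and
both sides of the Main Theorem commute with such attachments. So fix a strut
diagram $w$. Call a free end {\it even} if its leg is a curvature leg, and
{\it odd} otherwise.

Every diagram produced from $w$ by either side of the theorem is {\bf simple} in
the following sense. Each component contains a free end. It is either a strut from
an even end to a curvature leg, or a path or cycle to which even ends are attached
by single edges. The extremities of a path are odd ends or thin legs.

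To evaluate a simple diagram, choose a skew matrix $A^\ell$ and a free variable
$F^\ell$ for each even end $\ell$, and a vector $y^\ell$ for each odd end. Replace
a strut by $F^\ell$, a vertex $[\ell,z]$ by $A^\ell z$, an odd end by $y^\ell$,
and a thin leg $\theta(z)$ by $z\tp\theta$. Multiply in the order of the legs,
with the $\theta^r$ in the exterior algebra and commuting with the $F^\ell$.

\begin{lem}\label{faithful}
A linear combination of simple diagrams with the free ends of $w$ is zero in
$\Wh_\wedge$ if all its evaluations are zero.
\end{lem}

\begin{proof}
Discard the diagrams having a cycle with one vertex, which vanish by AS. Collect
those which differ only in vertex orientations or in the positions of thin legs,
since they agree up to sign. Let $\Gamma$ be one of the remaining diagrams. Number
the edges of its paths and cycles by $1,\dots,N$. Put $A^\ell=E_{rs}-E_{sr}$ if
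$\ell$ is attached between edges $r$ and $s$, and $A^\ell=0$ if $\ell$ lies on a
strut. If $\ell$ is an odd end on edge $r$, let $y^\ell$ be the $r$-th basis
vector. Consider the monomial formed by the word of $\Gamma$ in the $F^\ell$ and
by the $\theta^r$ for the edges $r$ ending in thin legs. No $\theta^r$ is
repeated, because each component has a free end.

The value of a simple diagram is a sum over numberings of its edges. In a non-zero
contribution to our monomial each number occurs at exactly two places, the same
two as in $\Gamma$, and these must be joined by an edge. So only $\Gamma$
contributes. Its contribution is, up to sign, a product of one factor $2$ for each
cycle with two vertices and for each path with one vertex and two thin legs. Hence
the coefficient of $\Gamma$ is zero.
\end{proof}

\subsection{The generating function.}
Take even variables $s_\ell$ with $s_\ell^2=0$ for the even ends, and odd
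variables $\epsilon_\ell$ for the odd ends. Summing over the ends of colour $i$,
put
\[
A_i=\sum s_\ell A^\ell,\qquad F_i=\sum s_\ell F^\ell,\qquad
b_i=\sum\epsilon_\ell y^\ell .
\]
The last substitution is made after all derivatives in $b$ have been taken. Let
$\theta_i$ be a column of Grassmann variables for the thin legs of colour $i$. Up
to sign, $w$ evaluates to the coefficient of $\prod s_\ell\prod\epsilon_\ell$ in
\[
\mathcal E=\exp\sum_i\big(F_i+b_i\tp\theta_i\big).
\]

The map $\Upsilon$ replaces $F_i$ by $\bullet_i-\half\theta_i\tp A_i\theta_i$,
where $\bullet_i$ is the fat version of $F_i$. It therefore takes $\mathcal E$ to
$e^{-\Delta}\exp\sum_i(\bullet_i+b_i\tp\theta_i)$. If each $Z_i$ is even and
linear in the legs of colour $i$, the definition of the weights gives
$\chi_f(\exp\sum Z_i)=f(Z_1,\dots,Z_k)$. Next, $\base$ replaces $\bullet_i$ by
$F_i+\gamma_{A_i}$. The $F_i$ commute with the $Y_j$ and $f$ is group-like, so
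$f(F+Y)=f(F)f(Y)$. Thus $T_f$ takes $\mathcal E$ to
\begin{equation}\label{lhs}
f(F)\,\lambda\big(e^{-\Delta}f(Y)\big).
\end{equation}

Now apply the four steps of the Main Theorem to $\mathcal E$. Step (3) evaluates
all labels at $x_i=A_i$. Step (1) then replaces $\exp\sum b_i\tp\theta_i$ by
$\exp(-\half b\tp Rb+b\tp U\theta)$; the minus sign comes from
$\epsilon\theta(y)\,\epsilon'\theta(z)=-\epsilon\epsilon'\theta(y)\theta(z)$.
Step (2) multiplies by $\rdet(L)\exp(\half\theta\tp V\theta)$, and step (4)
replaces $\exp\sum F_i$ by $f(F)$. By Theorem \ref{clifford} the result equals
\eqref{lhs}. Lemma \ref{faithful} now gives the Main Theorem.

\section{Computing the Clifford algebra expression}\label{compute}

This section proves Theorem \ref{clifford}. Write
\[
g=f(A),\qquad G=f(Y),\qquad \sigma=\lambda(G),\qquad Z=e^{-\Delta}\sigma .
\]

\subsection{Factorizing $G$.}
Introduce the row $D=p\tp+\one\tp XM$, so that $f=1+DX\one=1+\one\tp XC$. The
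equation $f\tp f=1$ in $\As$ reads $\one\tp X(M+M\tp-D\tp D)X\one=0$. Sorting
words by their first and last letters gives the first of the identities
\begin{equation}\label{unitary}
M+M\tp=D\tp D,\qquad D\tp f=C .
\end{equation}
The second follows, because $D\tp f=p-M\tp X\one+D\tp DX\one$.

\begin{lem}\label{factor}
$G=e^{-\frac12b\tp Mb}\,e^{(Db)\tp\theta}\,e^{\gamma_{\log g}}$.
\end{lem}

\begin{proof}
For skew matrices $A,A'$ and odd columns $\eta,\zeta$ we have
\[
[\gamma_A,\gamma_{A'}]=\gamma_{[A,A']},\qquad
[\gamma_A,\eta\tp\theta]=(A\eta)\tp\theta,\qquad
[\zeta\tp\theta,\eta\tp\theta]=-\zeta\tp\eta .
\]
Consider the elements $\gamma_A+\eta\tp\theta+c$, with $c$ an even scalar, whose
coefficients lie in the ideal generated by the entries of the $A_i$ and of $b$.
They form a nilpotent Lie algebra, with the faithful representation
\[
\gamma_A+\eta\tp\theta+c\ \longmapsto\
\begin{pmatrix}0&\eta\tp&-2c\\0&A&\eta\\0&0&0\end{pmatrix}.
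\]
Both sides of the lemma are exponentials of elements of this Lie algebra, so they
can be compared in the representation. Using $\eta\tp\eta=0$ and
\eqref{unitary}, both give
\[
\begin{pmatrix}1&b\tp C&b\tp Mb\\0&g&Db\\0&0&1\end{pmatrix}.\qedhere
\]
\end{proof}

\subsection{The differential equations.}
On symbols of even elements, left and right multiplication by $\theta$ are the
operators $\theta_+=\theta+\half\partial_\theta$ and
$\theta_-=\theta-\half\partial_\theta$. Lemma \ref{factor} shows that
$G\theta G^{-1}=g\tp(\theta+Db)$. Hence
\begin{equation}\label{e1}
g\,\theta_-\sigma=(\theta_++Db)\sigma .
\end{equation}
From $e^{(\zeta+\eta)\tp\theta}=e^{\frac12\zeta\tp\eta}e^{\zeta\tp\theta}
e^{\eta\tp\theta}$ we get
$\partial_\eta e^{\eta\tp\theta}=(\theta+\half\eta)e^{\eta\tp\theta}$.
Differentiating Lemma \ref{factor} therefore gives
\[
\partial_bG=\big(-\half(M-M\tp)b+D\tp(\theta+\half Db)\big)G
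=(M\tp b+D\tp\theta)G .
\]
Take symbols, eliminate $\theta_+$ by \eqref{e1}, and use \eqref{unitary}:
\begin{equation}\label{e2}
\partial_b\sigma=(-Mb+C\theta_-)\sigma .
\end{equation}
Since $\partial_\theta=\theta_+-\theta_-$ and $g-1=\one\tp XC$, equations
\eqref{e1} and \eqref{e2} also give
\begin{equation}\label{e3}
\partial_\theta\sigma=(\one\tp XC\theta_--Db)\sigma
=(\one\tp X\partial_b-p\tp b)\sigma .
\end{equation}

The operator $e^{-\Delta}$ commutes with $\theta$, $\partial_\theta$ and
$\partial_b$, and $e^{-\Delta}b=(b+X\partial_b)e^{-\Delta}$. Applying it to
\eqref{e3} and \eqref{e2}, we find
\[
\partial_\theta Z=-(p\tp b+q\tp X\partial_b)Z,\qquad
K\partial_bZ=(-Mb+C\theta-\half C\partial_\theta)Z .
\]
Substituting the first equation into the second yields
$L\partial_bZ=(-(M-\half Cp\tp)b+C\theta)Z$. Now $Z$ is even and $Z-1$ is
nilpotent, so
\[
\partial_b\log Z=-Rb+U\theta,\qquad
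\partial_\theta\log Z\big|_{b=0}=-q\tp XU\theta=V\theta .
\]
As odd derivatives anticommute, $R$ and $V$ are skew. The two equations determine
$Z$ up to its value $Z_0$ at $b=\theta=0$:
\[
Z=Z_0\exp\big(-\half b\tp Rb+b\tp U\theta+\half\theta\tp V\theta\big).
\]

\subsection{The constant term.}
We use the following standard Gaussian formula.

\begin{lem}\label{gauss}
For a skew matrix $\Sigma$ and an odd column $\eta$, both independent of $b$,
\[
e^{-\Delta}e^{-\frac12b\tp\Sigma b+b\tp\eta}\big|_{b=0}
=\rdet(I+\Sigma X)\exp\big(-\half\eta\tp X(I+\Sigma X)^{-1}\eta\big).
\]
\end{lem}

\begin{proof}
Put $H_t=e^{-t\Delta}e^{-\frac12b\tp\Sigma b+b\tp\eta}$ and
$W=(I+t\Sigma X)^{-1}$. As above, $\partial_bH_t=W(\eta-\Sigma b)H_t$. So at
$b=0$,
\[
\dot H_t=-\Delta H_t=\half\big(\tr(W\Sigma X)-\eta\tp XW^2\eta\big)H_t .
\]
The right-hand side of the lemma, with $tX$ in place of $X$, solves the same
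equation with the same initial value.
\end{proof}

Since $\theta_+=2\theta-\theta_-$, equation \eqref{e1} says that
$(1+g)\theta_-\sigma=(2\theta+Db)\sigma$. At $\theta=0$, equation \eqref{e2}
therefore becomes
\[
\partial_b\sigma=-\Sigma b\,\sigma,\qquad \Sigma=M-C(1+g)^{-1}D .
\]
Thus $\Sigma$ is skew, and $\sigma|_{\theta=0}$ is $e^{-\frac12b\tp\Sigma b}$
times the constant term of $\lambda(e^{\gamma_{\log g}})$. It is classical that
the constant term of $\lambda(e^{\gamma_A})$ is
$\rdet\cosh(A/2)=\rdet\big(\half(1+e^A)\big)$; see \cite[Proposition 3.13]{BGV} or
\cite[Section 2]{AM2}. By Lemma \ref{gauss} and two Schur complements,
\begin{align*}
Z_0^2=2^{-N}\det(1+g)\det(I+\Sigma X)
&=2^{-N}\det\begin{pmatrix}K&C\\DX&1+g\end{pmatrix}\\
&=2^{-N}\det\begin{pmatrix}K&C\\q\tp X&2\end{pmatrix}=\det L .
\end{align*}
Between the two block matrices we subtracted $\one\tp X$ times the first row from
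the second. This proves Theorem \ref{clifford}, and with it the Main Theorem.
\qed

\section{Deciding when the thin legs cancel}\label{cancel}

The goal of this section is Theorem \ref{classify}. For $S\subset\{1,\dots,k\}$
write $x_S=\sum_{i\in S}x_i$. An {\bf $S$-derivation} is a derivation $u$ of $\As$
given by $u(x_i)=[\psi_i,x_i]$, where the $\psi_i$ are Lie series and $\psi_i=0$
for $i\notin S$. It raises degrees and commutes with $\top$. Define
\[
\Psi=\diag(\psi_1,\dots,\psi_k),\qquad \psi_i=\sum_jQ_{ij}x_j,\qquad
\delta=-\Tr(QX).
\]
The series of cyclic words $\delta$ is the divergence of $u$.

The special rules with set $S$ are exactly the series $e^u(e^{x_S})$. Indeed,
$e^{tu}x_i=g_i(t)x_ig_i(t)^{-1}$, where $\dot g_i=(e^{tu}\psi_i)g_i$ and
$g_i(0)=1$. The degree $n$ part of $\log g_i(1)$ is that of $\psi_i$ plus terms
depending on parts of lower degree, so every tuple $(g_i)_{i\in S}$ occurs.

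\subsection{Moving a rule.}

\begin{lem}\label{vary}
Let $f$ be group-like with linear part $x_S$, let $u$ be an $S$-derivation, and
let $K$ be the matrix belonging to $e^{tu}f$. Put $\omega=\half\Tr\log K$, and let
$H$ be the block of $K^{-1}$ whose rows and columns lie outside $S$. Then
\[
\dot\omega=u(\omega)+\half(\delta+\delta\tp),\qquad \dot H=u(H).
\]
\end{lem}

\begin{proof}
We have $\Psi\one=QX\one$ and, on transposing, $\one\tp\Psi=\one\tp XQ\tp$. Hence
\begin{gather*}
u(X\one)=(\Psi-XQ)X\one,\qquad u(\one\tp X)=\one\tp X(Q\tp X-\Psi),\\
u(x_S)=u(\one\tp X\one)=\one\tp X(Q\tp-Q)X\one .
\end{gather*}
Applying $u$ to $e^{tu}f=1+x_S+\one\tp XMX\one$ therefore gives
\[
\dot M=u(M)+(Q\tp X-\Psi)M+M(\Psi-XQ)+Q\tp-Q .
\]
Since $\dot K=\dot MX$ and $u(K)=u(M)X+M(\Psi X-X\Psi)$, this becomes
\[
\dot K=u(K)+(Q\tp X-\Psi)K+K(\Psi-QX).
\]
Multiplying by $K^{-1}$ and taking $\Tr$ proves the first formula, as
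$\delta\tp=\Tr(Q\tp X)$. Also
\[
\tfrac{d}{dt}K^{-1}=u(K^{-1})-K^{-1}(Q\tp X-\Psi)-(\Psi-QX)K^{-1}.
\]
The columns of $Q\tp X-\Psi$ and the rows of $\Psi-QX$ vanish outside $S$. This
proves the second formula.
\end{proof}

\subsection{Group-like rules.}

\begin{prop}\label{grouplike}
Over any commutative $\Q$-algebra, let $f$ be group-like with linear part $x_S$.
Then $V=0$ if and only if $f=e^u(e^{x_S})$ for an $S$-derivation $u$. In that case
$\Tr\log L=\Tr\log K$.
\end{prop}

\begin{proof}
Put $h=q\tp XK^{-1}C$. From $L=K(I-\half K^{-1}Cq\tp X)$ we obtain
\[
V=-h(1-\half h)^{-1},\qquad \Tr\log L=\Tr\log K+\tr\log(1-\half h).
\]
So $V=0$ is equivalent to $h=0$, and it implies the last assertion. Since
$C=K\one+q$, and $q_i$ is $0$ on $S$ and $-1$ elsewhere,
\[
h=\sum_{i,j\notin S}x_i(H-I)_{ij}.
\]
All words in column $j$ of $K^{-1}-I=-K^{-1}MX$ end in $x_j$. Therefore $V=0$ if
and only if $H=I$. This condition holds for $e^{x_S}$, and Lemma \ref{vary} shows
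that it is preserved by every $e^u$.

Conversely suppose $H=I$. We construct $u$ degree by degree. Assume that
$e^{-u}f=\exp(x_S+\varphi+\cdots)$, where $\varphi$ is homogeneous of degree
$n\geq2$ and the dots have higher degree. The equation $H=I$ for this series, read
in degree $n-1$, says that no word of $\varphi$ both begins and ends with a letter
outside $S$.

We claim that $\varphi=\sum_{i\in S}[\psi_i',x_i]$ for Lie polynomials $\psi_i'$
of degree $n-1$ (compare \cite{S} for two letters). Write
$\varphi=\sum_j\varphi_jx_j$. The derivative of the Lie polynomial $\varphi$ with
respect to $x_j$ in the direction $z$ is $\ad(\varphi_j)z$. So the derivation
counting the letters outside $S$ sends $\varphi$ to
$\sum_{j\notin S}\ad(\varphi_j)x_j$. This has the claimed form, because every word
of these $\varphi_j$ begins with a letter in $S$. Hence so does each
multihomogeneous part of $\varphi$ that involves a letter outside $S$. The other
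parts are Lie polynomials of degree at least $2$ in the letters of $S$, and for
them the claim is clear.

Adding $\psi_i'$ to $\psi_i$ removes $\varphi$ and changes nothing in lower
degrees. This completes the induction.
\end{proof}

For a group-like average $q=0$, so $V=0$ and the rule is special.

\subsection{Arbitrary rules: the proof of Theorem \ref{classify}.}
The Main Theorem and Proposition \ref{grouplike} show that special rules satisfy
(a). By linearity, (b) implies (a).

For the converse, let $l$ run through a homogeneous basis of the free Lie algebra,
and put $\mathcal O=\Q[t_l]$ and $\mathbf f=\exp\sum t_ll$. By the
Poincar\'e--Birkhoff--Witt theorem, the coefficients of the words in $\mathbf f$
form a basis of $\mathcal O$. So there is a unique linear map
$\mu:\mathcal O\to\Q$ with $\mu(\mathbf f)=f$, and $T_f=\mu\circ T_{\mathbf f}$.
In the rest of this proof $p$, $q$ and $V$ belong to $\mathbf f$. Let
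$\mathcal I\subset\mathcal O$ be the ideal generated by the coefficients of $V$.

\smallskip
({\it The first step: {\rm(a)} implies $\mu(\mathcal I)=0$.})
Colour the free ends, and define a linear map $\kappa:\Wh_\wedge\to\As\otimes\As$
as follows. Suppose a diagram consists of one tree whose only legs are two thin
legs, together with some trees whose only leg is one curvature leg. Read a free
end of colour $i$ as $x_i$. Rooted at its first thin leg, the first tree is a Lie
monomial $\ad(m)z$, for a unique $m\in\As$, where $z$ stands for the second thin
leg. The other trees, rooted at their legs and taken in order, are Lie monomials
$l_1,\dots,l_r$. Send this diagram to $(m-m\tp)\otimes l_1\cdots l_r$, and send all
other diagrams to zero.

This respects AS and IHX. Exchanging the thin legs replaces $m$ by $m\tp$, so it
changes the sign. An STU relation between two different components becomes the
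definition of a commutator, or has all terms zero. In an STU relation within one
component all three terms are sent to zero. Thus $\kappa$ is well defined.

Let $w_n\in\B_k$ be the strut diagram with $n_i$ struts of colour $i$. The Main
Theorem over $\mathcal O$ gives
\[
\sum_n\frac{\kappa(T_f(w_n))}{n_1!\cdots n_k!}=\mu(V\otimes\mathbf f).
\]
Under (a) the left-hand side vanishes. The coefficients of $\mathbf f$ span
$\mathcal O$, so $\mu(\mathcal I)=0$.

\smallskip
({\it The second step: $\mu(\mathcal I)=0$ implies {\rm(b)}.})
The linear part of $V$ is $\sum p_i(1-p_i)x_i$. So the $p_i$ are idempotent in
$\mathcal O/\mathcal I$, and this ring is a finite product of rings in each of
which $\mathbf f$ has linear part $x_S$ for some $S$. In such a factor
$\mathbf f=e^u(e^{x_S})$, by Proposition \ref{grouplike}.

Let $\tau$ be a linear function of finitely many coefficients of a series, and
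suppose that it vanishes on all special rules. Then $\tau(e^u(e^{x_S}))$ is a
polynomial in the coefficients of the $\psi_i$ which vanishes at all rational
points, so it is the zero polynomial. It follows that
$\tau(\mathbf f)\in\mathcal I$, and hence $\tau(f)=\mu(\tau(\mathbf f))=0$. As
this holds for all such $\tau$, we have (b).

\smallskip
({\it Consistent rules.})
Let $d_i$ be the derivation with $d_ix_j=\delta_{ij}$. Consistency means that
$d_if=f$ for all $i$. Since $d_i\mathbf f=p_i\mathbf f$, it says that $\mu$
vanishes on the ideal generated by the $q_i$. That ideal contains $\mathcal I$, so
the second step applies. \qed

\section{Recovering the Wheeling operation}\label{recover}

Here we prove Theorem \ref{wheeling}. Consider series $\Theta$ whose terms are
products of cyclic words with one ordinary word. A derivation $u$ acts on them by
the Leibniz rule. Draw each cyclic word as a wheel, and draw the word
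$x_{i_1}\cdots x_{i_n}$ as $F(a_{i_1})\cdots F(a_{i_n})$. For $v\in\B_k$ let
$(\Theta,v)\in\A$ be the sum of the colour-preserving ways of gluing all the
parameter legs to all the legs of $v$. For example,
$\chi_f\partial_{\Omega_f}(v)=(\Omega_ff,v)$.

There is a parallel pairing for a finite-dimensional Lie algebra $\g$. Taking
traces in the adjoint representation makes $\Theta$ a formal function on $\g^k$
with values in $\mathrm U\g$. For $v\in(\mathrm S\g)^{\otimes k}$ put
$(\Theta,v)=v(\partial_a)\Theta|_{a=0}$, and call $v$ invariant if it is invariant
in each factor.

\subsection{Integrating by parts.}

\begin{lem}\label{parts}
In either setting, $(u(\Theta)+\delta\Theta,v)=0$ for invariant $v$.
\end{lem}

\begin{proof}
Let $\mathcal L^i_z$ replace one occurrence of $a_i$ by $[z,a_i]$, in all possible
ways. Invariance says that anything in the image of $\mathcal L^i_z$ pairs to zero
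with $v$. Apply $\mathcal L^i_z$ to the product of $\psi_i(a)$ and $\Theta$, and
contract $z$ with the output of $\psi_i$. For diagrams this joins $z$ to the root
of the tree $\psi_i$; for $\g$ it is a trace. When the chosen $a_i$ lies in
$\Theta$, it is replaced by $[\psi_i,a_i]$. When it lies in $\psi_i$, we get
$\Theta$ times the trace of $z\mapsto Q_{ii}[z,a_i]$, which is $-\tr(Q_{ii}x_i)$.
Summing over $i$ gives $u(\Theta)+\delta\Theta$; for diagrams this uses IHX and
STU.
\end{proof}

\subsection{The proof of Theorem \ref{wheeling}.}
First let $f=e^u(e^{x_S})$ be special. Put $f_t=e^{tu}(e^{x_S})$, let $\omega_t$ be
as in Lemma \ref{vary}, and put $\Theta_t=e^{\omega_t}f_t$. The Main Theorem and
Proposition \ref{grouplike} give $T_f(v)=\phi_\A(\Theta_1,v)$. As wheels, $\delta$
and $\delta\tp$ are equal. So $\dot\Theta_t$ and $u(\Theta_t)+\delta\Theta_t$ give
the same diagrams, and Lemma \ref{parts} shows that $(\Theta_1,v)=(\Theta_0,v)$.

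For $f_0=e^{x_S}$ the entry $M_{ij}$ is $(e^{x_S}-1-x_S)/x_S^2$ if $i,j\in S$, and
zero otherwise. Expanding the logarithm, we find
\begin{equation}\label{omega0}
\omega_0=\half\tr\log\frac{e^{x_S}-1}{x_S}
=\half\tr\log\frac{\sinh(x_S/2)}{x_S/2}+\tfrac14\tr x_S .
\end{equation}
The last term is zero as a wheel.

We may assume that $v$ has a fixed number of legs of each colour. By
\eqref{omega0}, $(\Theta_0,v)$ equals $\chi_\B\partial_\Omega(\bar v)$ if all the
colours of $v$ lie in $S$, and is zero otherwise. Let $c_f$ be the total weight of
the orderings of the legs of $v$. Since $f$ becomes $e^{x_S}$ when the variables
commute, $c_f$ is $1$ in the first case and $0$ in the second. So
\[
T_f(v)=c_f\,(\phi_\A\circ\chi_\B\circ\partial_\Omega)(\bar v)
\]
for every special $f$. Both sides are linear in finitely many coefficients of $f$.
By Theorem \ref{classify} the formula holds for every rule satisfying (a). For an
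average $c_f=1$. The last assertion of the theorem follows from \eqref{avg}. \qed

\subsection{Weights which depend on the grade.}
Take one colour, and weight the orderings by a series $f(x,y)$ in which $x$
records a fat leg and $y$ a thin leg. Then every exponential of wheels can occur.

\begin{prop}\label{sharp}
Let $\rho(x)$ be an even series with $\rho(0)=1$, and put
$\Sigma(x)=(\rho(x)^2-1)/x$. The series
\[
f(x,y)=\exp\big(x+\rho(\ad x)y+\half[y,\Sigma(\ad x)y]\big)
\]
defines an average for which the composition, restricted to $\B$, is
$\phi_\A\circ\chi_\B\circ\partial_{\Omega\sqcup\exp(\tr\log\rho)}$.
\end{prop}

\begin{proof}
The series becomes $e^{x+y}$ when the variables commute, so it is an average. As
in Section \ref{express}, the generating function of the composition is
\[
\lambda\,e^{-\Delta}f(F+\gamma_A,\,b\tp\theta)\big|_{b=0}
=e^F\,\lambda\,e^{-\Delta}\big(e^{-\frac12b\tp\Sigma b}G(\rho b)\big)\big|_{b=0},
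\]
where $G(b)=\exp(\gamma_A+b\tp\theta)$. Since $I+\Sigma X=\rho^2$, Lemma
\ref{gauss} with $\eta=\rho\zeta$ gives
\[
e^{-\Delta}\big(e^{-\frac12b\tp\Sigma b}H(\rho b)\big)\big|_{b=0}
=\det(\rho)\,e^{-\Delta}H\big|_{b=0}
\]
for $H=e^{b\tp\zeta}$. Comparing coefficients of $\zeta$ extends this to every
$H$. Take $H=G$, and apply Theorem \ref{clifford} and Lemma \ref{faithful}.
\end{proof}

\section{Dropping the metric}\label{nometric}

It remains to prove Theorem \ref{lie}. Call a series $\alpha$ of cyclic words
{\bf antisymmetric} if $\alpha\tp=-\alpha$. For a finite-dimensional $\g$-module
$E$, let $\alpha_E$ be the formal function on $\g^k$ obtained by taking traces in
$E$. It is additive in exact sequences, and $\alpha_{E^*}=-\alpha_E$. In
particular it vanishes when $E$ is self-dual.

View $(\mathrm S\g)^{\otimes k}$ as the polynomials on $(\g^*)^k$. Then
$\alpha_\g$ acts as a constant coefficient operator $\alpha_\g(\partial)$, and the
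multiplication $\mathrm m:(\mathrm S\g)^{\otimes k}\to\mathrm S\g$ is restriction
to the diagonal. We need the following lemma, which is proved in Section
\ref{oddproof}. For one colour it is a known fact, going back to Duflo \cite{D}.

\begin{lem}\label{odd}
Let $\alpha$ be antisymmetric, and let $P=P_1\otimes\dots\otimes P_k$ with all
$P_i\in(\mathrm S\g)^\g$. Then $\mathrm m(\alpha_\g(\partial)^nP)=0$ for all
$n\geq1$.
\end{lem}

\subsection{The proof of Theorem \ref{lie}.}
Write $f=e^u(e^{x_S})$ with $S=\{1,\dots,k\}$, and keep the notation
$\omega_t,\Theta_t$ of Section \ref{recover}. We have to compute $(\Theta_1,P)$.
Integrating Lemma \ref{vary} gives
\[
\omega_1=e^u(\omega_0+\beta)+\int_0^1e^{tu}\delta\,dt,\qquad
\beta=\half\int_0^1e^{-tu}(\delta\tp-\delta)\,dt ,
\]
and $\beta$ is antisymmetric. Let $u+\delta$ denote the operator
$\Theta\mapsto u(\Theta)+\delta\Theta$. Differentiating in $s$ shows that
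\[
e^{s(u+\delta)}\Theta=\exp\Big(\int_0^se^{tu}\delta\,dt\Big)\,e^{su}\Theta .
\]
Hence $\Theta_1=e^{u+\delta}(e^\beta\Theta_0)$. Put
$\alpha=\beta+\tfrac14\tr x_S$, which is antisymmetric too. By Lemma \ref{parts},
equation \eqref{omega0} and Lemma \ref{odd}, in that order,
\[
(\Theta_1,P)=(e^\beta\Theta_0,P)
=\Duf\big(\mathrm m(e^{\alpha_\g(\partial)}P)\big)=\Duf(P_1\cdots P_k).
\]
This is the assertion of the theorem. \qed

\subsection{The proof of Lemma \ref{odd}.}\label{oddproof}
We use induction on $\dim\g$. Let $\n$ be the largest nilpotent ideal and
$\mathfrak r$ the radical, so that $[\g,\mathfrak r]\subset\n$. If $\n$ is central
then $\mathfrak r$ is nilpotent, hence central. In that case $\g$ is reductive and
self-dual, and $\alpha_\g=0$.

Suppose that $\n$ is not central. For $\xi\in\g^*$ consider the pairing
$\g\times\n\ni(y,z)\mapsto\xi([y,z])$. It is enough to show that our polynomial
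vanishes at each $\xi$ for which this pairing has maximal rank, since these points
are Zariski dense. Fix one. Let $\h\subset\g$ and $\n_0\subset\n$ be the two
kernels of the pairing. Then $\h$ is the stabilizer of $\xi|_\n$, it is a proper
subalgebra, and the pairing is $\h$-invariant. Put
\[
\n_1=\h\cap\n,\qquad \n_2=\n_1\cap\ker\xi,\qquad \g'=\h/\n_2 .
\]
We have $\n_0\subset\n_1$ and $[\h,\n_1]\subset\n_2$. So $\g'$ is a Lie algebra of
smaller dimension than $\g$, and $\n_1/\n_2$ is a central ideal in it of dimension
at most one.

\smallskip
({\it The first step: $\alpha_\g=\alpha_{\g'}$ on $\h^k$.})
We have $[\h,\n_0]=0$. For if $\xi'([y,z])\neq0$ with $y\in\h$ and $z\in\n_0$,
then bordering a maximal non-zero minor by $y$ and $z$ shows that the pairing of
$\xi+t\xi'$ has larger rank for generic $t$. As $\h$-modules,
$\g/\h\cong(\n/\n_0)^*$, the module $\n/\n_1$ is symplectic, and $\n_0$ and
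$\n_1/\n_2$ are trivial. So on $\h^k$,
\[
\alpha_\g=\alpha_\h-\alpha_{\n/\n_0}=\alpha_\h-\alpha_\n
=\alpha_\h-\alpha_{\n_2}=\alpha_{\g'} .
\]

\smallskip
({\it The second step: the $P_i$ descend to $\g'$.})
Consider the affine space $\xi+\n^\perp\subset\g^*$. The coadjoint vector fields
of $\h$ are tangent to it. For $z\in\n_1$ the vector field is constant along it,
with value $\xi([\,\cdot\,,z])\in(\h+\n)^\perp$. These values fill
$(\h+\n)^\perp$, because they form a space of dimension
\[
\dim\n_1/\n_0=\dim\g/\h-\dim\n/\n_1=\dim\g/(\h+\n).
\]
So each $P_i$ is constant on the fibres of the restriction map from
$\xi+\n^\perp$ onto $\Xi=\xi|_\h+(\h/\n_1)^*$, and it descends to an
$\h$-invariant polynomial on $\Xi$. Now $\Xi$ is either all of $(\g')^*$ or the
hyperplane on which a central element of $\g'$ equals $1$. Homogenizing with that
element if necessary, we extend these polynomials to invariants
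$P_i'\in(\mathrm S\g')^{\g'}$.

\smallskip
({\it The conclusion.})
The ideal $\n$ acts by zero on the composition factors of $\g$. So $\alpha_\g$ is
a function on $(\g/\n)^k$, and $\alpha_\g(\partial)$ differentiates only along
$\n^\perp$. By the chain rule and the two steps above,
\[
\mathrm m\big(\alpha_\g(\partial)^nP\big)(\xi)
=\mathrm m\big(\alpha_{\g'}(\partial)^n(P_1'\otimes\dots\otimes P_k')\big)
(\xi|_\h).
\]
The right-hand side is zero by induction. \qed

\end{document}
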